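\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Defining types over finite sets with polynomially many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\varphi$-types of VC-dimension $d$ are uniformly, and honestly, definable over finite sets with $O(d^{2}\log d)$ parameters. The previous bounds were exponential in $d$. The result also improves the best known bound on the size of sample compression schemes. Answering a question of Eshel and Kaplan, we show that the defining formula cannot always be taken to be NIP.
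\end{abstract}

\maketitle

\section{Introduction}

A formula $\varphi(x,y)$ has \emph{uniform definability of types over finite sets} (\emph{UDTFS}) if a single formula $\psi(y,z)$ defines every $\varphi$-type over every finite set $A$ with $|A|\geq2$, using parameters from $A$. Let $d$ be the VC-dimension of the family $\{\varphi(c,M)\mid c\in M^{x}\}$. There can be as many as $\binom{|A|}{d}$ types over $A$, so in general $z$ must consist of at least $d$ copies of $y$. This paper is about how many copies are enough.

After the work of Johnson and Laskowski \cite{JL}, Guingona \cite{Gui}, and Chernikov and Simon \cite{CS} under hypotheses on the theory, Eshel and Kaplan \cite{EK} proved that every NIP formula has UDTFS. Their proof combines the sample compression scheme of Moran and Yehudayoff \cite{MY} with a bound on the recursive teaching dimension. With the quadratic bound of \cite{HWLW} it gives $O(d^{2}d^{*})$ parameters, where $d^{*}$ is the dual VC-dimension, which can be as large as $2^{d+1}-1$. Bays, Kaplan and Simon \cite{BKS} strengthened UDTFS to the existence of uniform \emph{honest} definitions (Definition \ref{def:honest}), again with an exponential bound.

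Recently Cai et al.\ \cite{Cai} found sample compression schemes of size $O(d^{2}\log^{2}d)$, the first polynomial bound. Their reconstruction picks the first concept with a given behaviour in a fixed linear order of the class. A formula has no access to such an order, so their scheme does not give UDTFS. We obtain a formula, and a smaller bound.

\begin{mainthm}\label{thm:intro}
Let $T$ be a theory and $\varphi(x,y)$ a formula such that $\{\varphi(c,M)\mid c\in M^{x}\}$ has VC-dimension at most $d$ for every $M\vDash T$, where $d\geq1$. Then $\varphi$ has UDTFS in $T$, and even a uniform honest definition, with $O(d^{2}\log(d+1))$ parameters. The implied constant is absolute.
\end{mainthm}

Theorem \ref{thm:main} is the precise version. It implies that every class of VC-dimension $d$ has a sample compression scheme of size $O(d^{2}\log(d+1))$ (Corollary \ref{cor:compression}). The linear bound conjectured by Floyd and Warmuth \cite{FW} is not reached here.

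The outline of the proof is taken from \cite{Cai}. One perturbs a distribution on types in rounds, allowing a small additional error in each round. The entropy of its restriction to a growing finite set bounds the number of rounds. An $\epsilon$-net ends the process, and multiplicative weights encode the final vote. There are two new ingredients. First, we replace the linear order by perturbations which change the truth value of a single instance of $\varphi$ in a constant fraction of the types. This makes the vote first-order. Second, Claim \ref{claim:entropy} gains order $\log d$ bits of entropy per round rather than a constant number. This saves a logarithm.

Eshel and Kaplan also asked whether the defining formula can be chosen to be NIP \cite[Section 3.1]{EK}. They showed that it can when $\varphi$ is stable or $T$ has definable Skolem functions. If definability is dropped, Chernikov \cite{Che} has shown that one can even reconstruct a member of the original family. Nevertheless the answer is negative.

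\begin{thm}\label{thm:introIP}
There are a complete theory and an NIP formula $\varphi$ such that every formula witnessing UDTFS for $\varphi$ has the independence property.
\end{thm}

The main theorem is proved in Section \ref{sec:proof} and Theorem \ref{thm:introIP} in Section \ref{sec:IP}. Section \ref{sec:open} discusses what remains open.

\section{Proof of the main theorem}\label{sec:proof}

We write $\varphi^{1}=\varphi$ and $\varphi^{0}=\neg\varphi$. For $A\subseteq M^{y}$ we identify $p\in S_{\varphi}(A)$ with the function $A\to2$ for which $\varphi(x,a)^{p(a)}\in p$. Thus $S_{\varphi}(A)$ is a closed subset of $2^{A}$. For $h,h'\in2^{A}$, let $h\triangle h'$ be the set where they differ. Logarithms are to base $2$, and $H$ is Shannon entropy.

\begin{defn}
A family $\CC\subseteq2^{A}$ \emph{shatters} $B\subseteq A$ if every function $B\to2$ is the restriction of a member of $\CC$. The \emph{VC-dimension} of $\CC$ is the supremum of the sizes of the finite sets that it shatters. Families of subsets of $A$ are treated through their characteristic functions.
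\end{defn}

\begin{defn}\label{def:honest}
A formula $\psi(y,z)$ is a \emph{uniform honest definition} for $\varphi(x,y)$ in $M$ if for every $A\subseteq M^{y}$ with $|A|\geq2$, every $p\in S_{\varphi}(A)$ and every finite $A_{0}\subseteq A$, there is $b\in A^{z}$ such that
\[
\{a\in A_{0}\mid p(a)=1\}\subseteq\psi(A,b)\subseteq\{a\in A\mid p(a)=1\}.
\]
Taking $A=A_{0}$ gives UDTFS.
\end{defn}

We use four standard facts.

\begin{fact}[Sauer--Shelah and duality; see {\cite[Chapter 6]{Sim}}]\label{fact:sauer}
Let $\CC\subseteq2^{A}$ have VC-dimension at most $d$, where $d\geq1$. Then $\CC$ has at most $(n+1)^{d}$ restrictions to a set of size $n$, and at most $(en/d)^{d}$ if $n\geq d$. The dual family, consisting of the sets $\{h\in\CC\mid h(a)=1\}$ for $a\in A$, has VC-dimension less than $2^{d+1}$.
\end{fact}

It follows that $\{h\triangle h'\mid h,h'\in\CC\}$ has VC-dimension less than $10d$, since $(10e)^{2}<2^{10}$. It also follows that the VC-dimension of a finite union of families is bounded in terms of their number and their dimensions.

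\begin{fact}[\cite{HW,BEHW,VC}]\label{fact:nets}
Let $\mathcal F$ be a family of subsets of a finite probability space $(X,\nu)$, of VC-dimension at most $d$, where $d\geq 1$. Let $0<\epsilon\leq1/2$.
\begin{enumerate}
\item Some set of size $O(d\epsilon^{-1}\log(1/\epsilon))$ meets every $F\in\mathcal F$ with $\nu(F)\geq\epsilon$.
\item For some $N$ depending only on $d$ and $\epsilon$, there are $x_{1},\ldots,x_{N}\in X$ such that $|\{i\mid x_{i}\in F\}|/N$ is within $\epsilon$ of $\nu(F)$ for every $F\in\mathcal F$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{vN}]\label{fact:minimax}
For a finite real matrix $B$ we have $\min_{\nu}\max_{\eta}\nu^{t}B\eta=\max_{\eta}\min_{\nu}\nu^{t}B\eta$, where $\nu$ and $\eta$ range over probability vectors.
\end{fact}

\begin{fact}[\cite{Kak}]\label{fact:kakutani}
Let $D\subseteq\mathbb{R}^{n}$ be nonempty, compact and convex. Suppose that $\Phi$ assigns to each $x\in D$ a nonempty convex set $\Phi(x)\subseteq D$, and that $\{(x,x')\mid x'\in\Phi(x)\}$ is closed. Then $x\in\Phi(x)$ for some $x$.
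\end{fact}

Here is the precise form of the main theorem.

\begin{thm}\label{thm:main}
For every formula $\varphi(x,y)$ and every $d\geq1$ there is a formula $\psi(y,z)$ with the following properties.
\begin{enumerate}
\item The tuple $z$ consists of $O(d^{2}\log(d+1))$ copies of $y$.
\item $\psi$ is a Boolean combination of equalities and formulas $\exists x\bigwedge_{i}\varphi(x,u_{i})^{\varepsilon_{i}}$, where each $u_{i}$ is $y$ or one of its copies in $z$.
\item $\psi$ is a uniform honest definition for $\varphi$ in every structure $M$ in which $\{\varphi(c,M)\mid c\in M^{x}\}$ has VC-dimension at most $d$.
\end{enumerate}
\end{thm}

The first claim is one round of the construction, and does not involve VC-dimension. In its application, $\Delta(h,i)$ is the set on which the $i$th perturbation changes the type $h$.

\begin{claim}\label{claim:entropy}
Put $\epsilon_{0}=10^{-8}$. There are absolute constants $c_{0},C_{0}>0$ such that the following holds for all sufficiently small $\delta>0$. Let $(\Omega,\mu)$ be a finite probability space, $A$ a set and $N\geq1$. Suppose that $\Delta(h,i)\subseteq A$ and $y_{i}\in A$, for $h\in\Omega$ and $1\leq i\leq N$, satisfy
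\begin{enumerate}
\item[(a)] $\mu\{h\mid y_{i}\in\Delta(h,i)\}\geq1/16$ for every $i$;
\item[(b)] $\frac{1}{N}\sum_{i}\mu\{h\mid a\in\Delta(h,i)\}\leq\epsilon_{0}\delta$ for every $a\in A$.
\end{enumerate}
Then there are a set $U\subseteq A$ and a random pair $(h,\Delta)$, where $h$ has law $\mu$ and $\Delta$ is either empty or one of the sets $\Delta(h,i)$, such that
\[
|U|\leq C_{0}\delta^{-1}\log(1/\delta),\qquad\sup_{a\in A}\PP(a\in\Delta)\leq\delta,\qquad H(\Delta\cap U\mid h)\geq c_{0}\log(1/\delta).
\]
\end{claim}

The idea is as follows. If we keep only a few random indices $i$, some points become overloaded, that is, they lie in too many of the remaining sets. By (b), such points rarely lie in the sets with other indices, so they carry information about the index. This is the ghost sample argument of \cite{VC}. The sampling rate at which overloading begins depends on $(h,i)$. We find all these rates at once by a fixed point argument of the kind used for market equilibria, as in \cite{HZ}.

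\begin{proof}
We may assume that $\mu(h)>0$ for all $h$. We may also assume that $A$ is finite, by keeping the $y_{i}$ and one point from each atom of the Boolean algebra generated by the sets $\Delta(h,i)$. Let
\[
Z=\{(h,i)\mid y_{i}\in\Delta(h,i)\},\qquad m(h,i)=\mu(h)/N.
\]
Then $1/16\leq m(Z)\leq1$. Throughout, $z=(h,i)$ ranges over $Z$.

By (a) and (b), $N\geq1/(16\epsilon_{0}\delta)\geq3\delta^{-1/2}$. Let $J\geq1$ be maximal such that $N/(2^{J+1}-1)\geq\delta^{-1/2}$, and put $p_{j}=2^{J-j}/(2^{J+1}-1)$ for $0\leq j\leq J$. This is a probability distribution, with $p_{0}>1/2$ and
\begin{equation}\label{eq:J}
\delta^{-1/2}\leq Np_{J}\leq3\delta^{-1/2}.
\end{equation}
A \emph{labelling} is an element $\omega\in\{0,\ldots,J\}^{N}$. A random labelling has independent coordinates with law $(p_{j})$.

\medskip\noindent\emph{Step 1: the fixed point.}
The unknowns are a number $\theta_{\omega}(a)\in[0,1]$ for each labelling $\omega$ and each $a\in A$, and a probability distribution $\lambda_{z}$ on $\{-1,0,\ldots,J\}$ for each $z$. Let $U_{\omega}$ be a random subset of $A$ containing each $a$ independently with probability $\theta_{\omega}(a)$. Define
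\begin{align*}
w_{\omega}(z)&=\prod_{a\in\Delta(z)}(1-\theta_{\omega}(a)), & u_{\omega}(z)&=m(z)\lambda_{z}(\omega_{i})/p_{\omega_{i}},\\
\pi_{j}(z)&=\EE[1-w_{\omega}(z)\mid\omega_{i}=j], & \load_{\omega}(a)&=\sum_{z:\,a\in\Delta(z)}u_{\omega}(z)w_{\omega}(z),
\end{align*}
for $0\leq j\leq J$, and put $\pi_{-1}(z)=0$ and $\pi_{J+1}(z)=1$. Thus $w_{\omega}(z)$ is the probability that $U_{\omega}$ misses $\Delta(z)$. All these quantities are continuous in the unknowns. For any random variable $X$,
\begin{equation}\label{eq:unbiased}
\EE[u_{\omega}(z)X]=m(z)\sum_{j=0}^{J}\lambda_{z}(j)\,\EE[X\mid\omega_{i}=j].
\end{equation}

Let $\Phi(\theta,\lambda)$ be the set of all $(\theta',\lambda')$ such that
\begin{itemize}
\item $\theta'_{\omega}(a)=1$ if $\load_{\omega}(a)>\delta$, and $\theta'_{\omega}(a)=0$ if $\load_{\omega}(a)<\delta$;
\item $\lambda'_{z}(j)>0$ only if $\pi_{j}(z)\leq1/2\leq\pi_{j+1}(z)$.
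\end{itemize}
For each $z$ some $j\in\{-1,\ldots,J\}$ satisfies the last condition, so $\Phi(\theta,\lambda)$ is nonempty. It is convex, and $\Phi$ has closed graph. Fix $(\theta,\lambda)\in\Phi(\theta,\lambda)$, by Fact \ref{fact:kakutani}.

If $\theta_{\omega}(a)=1$ then $\load_{\omega}(a)=0$. Hence
\begin{equation}\label{eq:load}
\load_{\omega}(a)\leq\delta\text{ for all }\omega\text{ and }a,\text{ with equality if }\theta_{\omega}(a)>0.
\end{equation}
Write $t_{z}=\sum_{a\in\Delta(z)}\theta_{\omega}(a)$. Since $w_{\omega}(z)t_{z}\leq t_{z}e^{-t_{z}}\leq1$,
\[
\delta\sum_{a}\theta_{\omega}(a)=\sum_{a}\theta_{\omega}(a)\load_{\omega}(a)=\sum_{z}u_{\omega}(z)w_{\omega}(z)t_{z}\leq\sum_{z}u_{\omega}(z).
\]
Now take $\omega$ random. By \eqref{eq:unbiased}, and then by (b),
\begin{equation}\label{eq:small}
\EE|U_{\omega}|\leq1/\delta,\qquad\sum_{z}m(z)\,\PP(U_{\omega}\text{ meets }\Delta(z))\leq\epsilon_{0}.
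\end{equation}

We show that the extreme values $j=-1$ and $j=J$ carry little mass. If $\lambda_{z}(-1)>0$, then $U_{\omega}$ meets $\Delta(z)$ with probability at least $p_{0}\pi_{0}(z)\geq1/4$. So $\sum_{z}m(z)\lambda_{z}(-1)\leq4\epsilon_{0}$. If $\lambda_{z}(J)>0$ then $\pi_{J}(z)\leq1/2$. Since $y_{i}\in\Delta(h,i)$ for $(h,i)\in Z$, for each $i$ we get
\[
\delta\geq\EE[\load_{\omega}(y_{i})\mid\omega_{i}=J]\geq\frac{1}{2p_{J}}\sum_{h:\,(h,i)\in Z}m(h,i)\lambda_{(h,i)}(J).
\]
Summing over $i$ and using \eqref{eq:J} gives $\sum_{z}m(z)\lambda_{z}(J)\leq6\sqrt{\delta}$. Therefore, for small $\delta$,
\begin{equation}\label{eq:middle}
\sum_{z}m(z)\sum_{j=0}^{J-1}\lambda_{z}(j)\geq\frac{1}{16}-4\epsilon_{0}-6\sqrt{\delta}\geq\frac{1}{20}.
\end{equation}

\medskip\noindent\emph{Step 2: a correlated labelling.}
Let $\rho=1/250$ and write $j^{+}=\min(j+1,J)$. If $j$ has law $p$, then the law $p^{+}$ of $j^{+}$ satisfies $p^{+}\leq3p$. So $\tilde{p}=(p-\rho p^{+})/(1-\rho)$ is a probability distribution. Given $\omega$, \emph{mark} each index $i$ independently with probability $\rho$. Put $\omega'_{i}=\omega_{i}^{+}$ if $i$ is marked, and otherwise draw $\omega'_{i}$ independently from $\tilde{p}$. Then $\omega'$ has the same law as $\omega$, and the marks are independent of $\omega$.

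For any $[0,1]$-valued functions $f,g$ of a fixed set of coordinates,
\begin{equation}\label{eq:cov}
|\operatorname{Cov}(f(\omega),g(\omega'))|\leq\rho/2.
\end{equation}
This is the tensorization of maximal correlation \cite{Wit}. Indeed, for one coordinate the operator $Pg(j)=\EE[g(\omega'_{i})\mid\omega_{i}=j]$ on $L^{2}(p)$ fixes the constants and preserves the functions of mean zero. As $Pg(j)$ is $\rho g(j^{+})$ plus a constant, $P$ has norm at most $\sqrt{3}\rho\leq2\rho$ on the functions of mean zero. Splitting each factor into these two subspaces shows that the same bound holds for tensor powers of $P$. Finally, $f$ and $g$ have standard deviation at most $1/2$.

Define
\begin{align*}
\alpha_{\omega}(z)&=\PP(U_{\omega'}\text{ meets }\Delta(z)\mid\omega,\ i\text{ is marked}),\\
\beta_{\omega}(z)&=\PP(U_{\omega'}\text{ meets }\Delta(z)\mid\omega,\ i\text{ is not marked}).
\end{align*}
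Suppose that $0\leq j<J$ and $\lambda_{z}(j)>0$. Condition on $\omega_{i}=j$ and on $i$ being marked, so that $\omega'_{i}=j+1$. Then $w_{\omega}(z)$ and $1-w_{\omega'}(z)$ are functions of the other coordinates, with means $1-\pi_{j}(z)\geq1/2$ and $\pi_{j+1}(z)\geq1/2$. By \eqref{eq:cov},
\[
\EE[w_{\omega}(z)\alpha_{\omega}(z)\mid\omega_{i}=j]\geq\tfrac{1}{4}-\tfrac{\rho}{2}\geq\tfrac{1}{5},\quad\text{so}\quad\EE[w_{\omega}(z)\mathbf{1}_{\alpha_{\omega}(z)\geq1/10}\mid\omega_{i}=j]\geq\tfrac{1}{10}.
\]
On the other hand, $\beta_{\omega}(z)$ does not depend on $\omega_{i}$, and its mean is at most $2\,\PP(U_{\omega'}\text{ meets }\Delta(z))$. So $\EE\sum_{z}u_{\omega}(z)\beta_{\omega}(z)\leq2\epsilon_{0}$, by \eqref{eq:unbiased} and \eqref{eq:small}.

Call $z$ \emph{good} for $\omega$ if $\alpha_{\omega}(z)\geq1/10$ and $\beta_{\omega}(z)\leq\rho/200$. By \eqref{eq:unbiased}, \eqref{eq:middle} and Markov's inequality,
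\begin{equation}\label{eq:good}
\EE\sum_{z\text{ good}}u_{\omega}(z)w_{\omega}(z)\geq\frac{1}{200}-\frac{400\epsilon_{0}}{\rho}=\frac{1}{250}.
\end{equation}

\medskip\noindent\emph{Step 3: the set $U$.}
Let $\ell=\lceil(40/\rho)\log(1/\delta)\rceil$. Given $\omega$, make $\ell$ independent trials, each consisting of a choice of marks, of $\omega'$ and of $U_{\omega'}$. Let $U$ be the union of the resulting sets $U_{1},\ldots,U_{\ell}$. By \eqref{eq:small}, $\EE|U|\leq\ell/\delta$. Put
\[
\sigma(z)=\{s\leq\ell\mid U_{s}\text{ meets }\Delta(z)\},\qquad\kappa(i)=\{s\leq\ell\mid i\text{ is marked in trial }s\}.
\]
Note that $\Delta(z)\cap U$ determines $\sigma(z)$. Call $z=(h,i)$ \emph{recognizable} if
\[
|\sigma(z)\cap\kappa(i)|\geq\rho\ell/20\quad\text{and}\quad|\sigma(z)\setminus\kappa(i)|\leq\rho\ell/40.
\]
Fix $\omega$ and a good $z$. These two cardinalities are binomial, with means at least $\rho\ell/10$ and at most $\rho\ell/200$ respectively. By Chebyshev's and Markov's inequalities, $z$ is recognizable with probability at least $1-40/(\rho\ell)-1/5\geq1/2$.

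Suppose that $(h,i)$ and $(h,i')$ are recognizable and that $\Delta(h,i)\cap U=\Delta(h,i')\cap U$. Then $|\kappa(i)\cap\kappa(i')|\geq\rho\ell/40$. For $i\neq i'$ this cardinality is binomial with parameters $\ell$ and $\rho^{2}$, and is independent of $\omega$. Since $40e\rho<1/2$,
\begin{equation}\label{eq:collision}
\PP\big(|\kappa(i)\cap\kappa(i')|\geq\rho\ell/40\;\big|\;\omega\big)\leq(40e\rho)^{\rho\ell/40}\leq\delta.
\end{equation}

\medskip\noindent\emph{Step 4: the random pair.}
Let $\Sigma(h)=\sum_{i}u_{\omega}(h,i)/\mu(h)$. Its terms are independent and lie in $[0,\sqrt{\delta}]$, by \eqref{eq:J}. Its mean is at most $1$, so its variance is at most $\sqrt{\delta}$. If $\Sigma(h)>2$ then $\Sigma(h)\leq2(\Sigma(h)-\EE\Sigma(h))^{2}$. Hence
\begin{equation}\label{eq:tail}
\EE[\Sigma(h)\mathbf{1}_{\Sigma(h)>2}]\leq2\sqrt{\delta}.
\end{equation}
Put $v(z)=u_{\omega}(z)w_{\omega}(z)/2$ if $z$ is recognizable and $\Sigma(h)\leq2$, and $v(z)=0$ otherwise. Then $\sum_{i}v(h,i)\leq\mu(h)$ for each $h$. Let
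\[
\Gamma=\sum_{z}v(z),\qquad Q=\sum_{h}\frac{1}{\mu(h)}\sum_{i,i'}v(h,i)v(h,i')\,\mathbf{1}_{\Delta(h,i)\cap U=\Delta(h,i')\cap U}.
\]
By \eqref{eq:good} and \eqref{eq:tail}, $\EE\Gamma\geq1/1000-\sqrt{\delta}\geq1/2000$. As $\Gamma\leq1$, we have $\Gamma\geq1/4000$ with probability at least $1/4000$. The terms of $Q$ with $i=i'$ sum to at most $\sqrt{\delta}$. The other terms have total expectation at most $\delta$, by \eqref{eq:collision}. So $\EE Q\leq2\sqrt{\delta}$. By Markov's inequality we can fix $\omega$ and the outcomes of the trials so that
\[
\Gamma\geq1/4000,\qquad Q\leq2\cdot10^{4}\sqrt{\delta},\qquad|U|\leq10^{4}\ell/\delta.
\]

Now define $(h,\Delta)$ by giving mass $v(h,i)$ to $(h,\Delta(h,i))$ and the rest of $\mu(h)$ to $(h,\emptyset)$. By \eqref{eq:load}, $\PP(a\in\Delta)\leq\delta$ for all $a$. For nonempty $V\subseteq U$ let $g_{h,V}=\PP(\Delta\cap U=V\mid h)$. Every recognizable $z$ has $\Delta(z)\cap U\neq\emptyset$, so $\sum_{h,V}\mu(h)g_{h,V}=\Gamma$ and $\sum_{h,V}\mu(h)g_{h,V}^{2}=Q$. By Jensen's inequality,
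\[
H(\Delta\cap U\mid h)\geq\sum_{h,V}\mu(h)g_{h,V}\log\frac{1}{g_{h,V}}\geq\Gamma\log\frac{\Gamma}{Q}.
\]
For small $\delta$ this is at least $\frac{1}{12000}\log(1/\delta)$.
\end{proof}

Next we iterate. Given $\CC\subseteq2^{A}$ and $W\subseteq A$, say that $a\in A$ is \emph{undecided} for $h\in\CC$ over $W$ if some $h'\in\CC$ agrees with $h$ on $W$ but not at $a$.

\begin{claim}\label{claim:W}
Let $A\neq\emptyset$, let $\CC\subseteq2^{A}$ be closed and of VC-dimension at most $d$, where $d\geq1$, let $p\in\CC$, and let $A_{0}\subseteq A$ be finite. There are a nonempty $W\subseteq A$ of size $O(d^{2}\log(d+1))$ and a finitely supported probability measure $\mu$ on $\CC$ such that
\begin{enumerate}
\item $\mu\{h\mid h(a)\neq p(a)\}\leq1/16$ for every $a\in A$;
\item $\mu\{h\mid a\text{ is undecided for }h\text{ over }W\}\leq1/16$ for every $a\in A_{0}$.
\end{enumerate}
\end{claim}

\begin{proof}
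Let $K>3/c_{0}$ be a large absolute integer, and put $\delta=1/(16Kd)$ and $\delta_{1}=\epsilon_{0}\delta/2$. We try to construct, for $t\leq Kd$, sets $W_{t}$ and finitely supported measures $\mu_{t}$ such that, when $h$ has law $\mu_{t}$,
\begin{equation}\label{eq:invariant}
|W_{t}|\leq tC_{0}\delta^{-1}\log(1/\delta),\quad\sup_{a\in A}\PP(h(a)\neq p(a))\leq t\delta,\quad H(h|_{W_{t}})\geq tc_{0}\log(1/\delta).
\end{equation}
Start with $W_{0}=\emptyset$ and the point mass at $p$. The construction cannot reach $t=Kd$. Otherwise $|W_{t}|+1\leq\delta^{-3}$, as $K$ is large, and Fact \ref{fact:sauer} gives $H(h|_{W_{t}})\leq3d\log(1/\delta)$, contrary to $K>3/c_{0}$. So it is enough to show that at each stage $t<Kd$ we can either finish or continue.

Let $\Omega=\supp\mu_{t}$. A \emph{move} is a map $f:\Omega\to\CC$ such that $f(h)$ agrees with $h$ on $W_{t}$ for every $h$. It is \emph{active} if $\mu_{t}\{h\mid y\in h\triangle f(h)\}\geq1/16$ for some $y\in A_{0}$. Since $A_{0}$ is finite, the active moves form a closed subset of the compact space $\CC^{\Omega}$.

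\medskip\noindent\emph{Case 1: there is a finitely supported probability measure $\eta$ on $A$ such that every active move $f$ satisfies $\sum_{h}\mu_{t}(h)\,\eta(h\triangle f(h))>\delta_{1}$.}

By Fact \ref{fact:nets}(1), there is a nonempty $B\subseteq A$ of size $O(d\delta^{-1}\log(1/\delta))$ such that $\eta(h\triangle h')<\delta_{1}$ whenever $h,h'\in\CC$ agree on $B$. Put $W=W_{t}\cup B$ and $\mu=\mu_{t}$. The size bound and (1) follow from \eqref{eq:invariant}. Suppose that (2) fails at $a$. Whenever $a$ is undecided for $h$ over $W$, let $f(h)$ be a witness, and otherwise let $f(h)=h$. Then $f$ is an active move with $\eta(h\triangle f(h))<\delta_{1}$ for all $h$, a contradiction.

\medskip\noindent\emph{Case 2: there is no such $\eta$.}

Let $A_{1}\subseteq A$ be finite and nonempty. The active moves give only finitely many vectors $(\mu_{t}\{h\mid a\in h\triangle f(h)\})_{a\in A_{1}}$. By Fact \ref{fact:minimax}, there is a finitely supported distribution on active moves under which each coordinate has mean at most $\delta_{1}$.

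Consider the family of sets $\{f\mid a\in h\triangle f(h)\}$, for $a\in A$ and $h\in\Omega$. For fixed $h$, each is the preimage under $f\mapsto f(h)$ of a member of the dual family of $\CC$ or of its complement. So the VC-dimension of this family is bounded in terms of $d$ and $|\Omega|$. By Fact \ref{fact:nets}(2) there are active moves $f_{1},\ldots,f_{N}$, with $N$ independent of $A_{1}$, such that
\[
\frac{1}{N}\sum_{i}\mu_{t}\{h\mid a\in h\triangle f_{i}(h)\}\leq2\delta_{1}=\epsilon_{0}\delta\qquad\text{for all }a\in A_{1}.
\]
For each $a$ this is a closed condition on $(f_{1},\ldots,f_{N})$. By compactness, a single $N$-tuple of active moves satisfies it for all $a\in A$.

Apply Claim \ref{claim:entropy} to $\Delta(h,i)=h\triangle f_{i}(h)$, with $y_{i}$ witnessing that $f_{i}$ is active. We get $U$ and $(h,\Delta)$. Let $h'$ be obtained from $h$ by changing its values on $\Delta$. Then $h'$ is $h$ or some $f_{i}(h)$, so it lies in $\CC$ and agrees with $h$ on $W_{t}$. Let $\mu_{t+1}$ be the law of $h'$ and let $W_{t+1}=W_{t}\cup U$. The first two conditions in \eqref{eq:invariant} hold for $t+1$. So does the third, because
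\[
H(h'|_{W_{t+1}})=H(h|_{W_{t}})+H\big(h'|_{U}\;\big|\;h|_{W_{t}}\big)\geq H(h|_{W_{t}})+H(\Delta\cap U\mid h).\qedhere
\]
\end{proof}

It remains to describe a vote by a formula. The measure $\mu$ cannot be written down with few parameters. As in \cite{Cai}, we replace it by weights obtained from the update rule of \cite{LW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=O(d^{2}\log(d+1))$ be the bound in Claim \ref{claim:W}, and let $r=\lceil4d\log(k+1)\rceil$. For $w=(w_{1},\ldots,w_{k})$, $\tau\in2^{k}$ and $e<2$, put
\[
\chi_{\tau,e}(y,w)=\exists x\Big(\bigwedge_{i\leq k}\varphi(x,w_{i})^{\tau_{i}}\wedge\varphi(x,y)^{e}\Big).
\]

Let $M,A,p,A_{0}$ be as in Definition \ref{def:honest}. Apply Claim \ref{claim:W} to $\CC=S_{\varphi}(A)$, and let $w$ list $W$, with repetitions if necessary. Let $S$ be the set of $\tau\in2^{k}$ for which $\bigwedge_{i}\varphi(x,w_{i})^{\tau_{i}}$ is realized in $M$. By Fact \ref{fact:sauer}, $|S|\leq(k+1)^{d}$. Let $q$ be the image of $\mu$ on $S$ under restriction to $W$. For $a\in A$ define
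\[
\Lambda(a)=\begin{cases}
\{\tau\in S\mid M\vDash\chi_{\tau,1-p(a)}(a,w)\} & \text{if }a\in A_{0},\\
\{\tau\in S\mid M\vDash\neg\chi_{\tau,p(a)}(a,w)\} & \text{if }a\notin A_{0}.
\end{cases}
\]
If the restriction of $h$ lies in $\Lambda(a)$, then either $h(a)\neq p(a)$, or $a\in A_{0}$ and $a$ is undecided for $h$ over $W$. Hence $q(\Lambda(a))\leq1/8$ for all $a\in A$.

Choose $a_{1},a_{2},\ldots\in A$ as follows. Given $a_{1},\ldots,a_{s}$, give each $\tau\in S$ the weight $2^{-|\{j\leq s\mid\tau\in\Lambda(a_{j})\}|}$. If some $\Lambda(a)$ carries at least half of the total weight, let $a_{s+1}=a$. Otherwise stop. After $s$ steps the total weight is at most $(3/4)^{s}|S|$. Averaging over $q$ shows that some $\tau$ lies in at most $s/8$ of the sets $\Lambda(a_{j})$, so the total weight is at least $2^{-s/8}$. Since $\log(4/3)-1/8>1/4$, the process stops with $s\leq4\log|S|\leq r$. At that point every $\Lambda(a)$ carries less than half of the weight.

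Consider the following condition on $y$:
\begin{equation}\label{eq:vote}
\text{the set }\{\tau\in S\mid\neg\chi_{\tau,0}(y,w)\}\text{ carries more than half of the weight.}
\end{equation}
If $a\in A$ and $p(a)=0$, then for $y=a$ this set is contained in $\Lambda(a)$, so \eqref{eq:vote} fails. If $a\in A_{0}$ and $p(a)=1$, it is the complement of $\Lambda(a)$, so \eqref{eq:vote} holds. These are the two inclusions in Definition \ref{def:honest}.

Finally we express \eqref{eq:vote} by one formula. Extend $a_{1},\ldots,a_{s}$ arbitrarily to length $r$. Give each $j\leq r$ one of five tags: either $j>s$, or else the value $p(a_{j})$ together with whether $a_{j}\in A_{0}$. The truth of \eqref{eq:vote} is a Boolean function, depending only on $k$ and $r$, of the tags and of the truth values of the formulas $\chi_{\tau,e}(y,w)$ and $\chi_{\tau,e}(a_{j},w)$. Each tag is three bits. As $|A|\geq2$, a bit can be coded by whether two further parameters from $A$ are equal. This gives a formula $\psi(y,z)$ of the required form, with $k+7r$ parameters, which depends only on $\varphi$ and $d$.
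\end{proof}

A \emph{sample compression scheme} for $\CC\subseteq2^{X}$ assigns to each finite restriction $c|_{A}$, where $c\in\CC$, a restriction of $c$ to a subset of $A$ and a bit string. From these data a fixed rule must produce a function $X\to2$ extending $c|_{A}$. The \emph{size} of the scheme is the largest total number of points and bits used.

\begin{cor}\label{cor:compression}
Every $\CC\subseteq2^{X}$ of VC-dimension $d\geq1$ has a sample compression scheme of size $O(d^{2}\log(d+1))$.
\end{cor}

\begin{proof}
Use the preceding proof in the two-sorted structure $(\CC,X)$, with $\varphi(x,y)$ saying $x(y)=1$ and with $A_{0}=A$. Keep the points of $W\cup\{a_{1},\ldots,a_{s}\}$, and fix a linear order on $X$. For each $j\leq s$, record in the bit string the position of $a_{j}$ among the points kept, its tag, and whether it belongs to $W$. This takes $O(r\log(k+r))=O(d\log^{2}(d+1))$ bits. Reconstruct by \eqref{eq:vote}.
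\end{proof}

\section{The defining formula need not be NIP}\label{sec:IP}

We prove Theorem \ref{thm:introIP}. The structure is a tree of copies of one simple set system, glued along finite sets on which all members of the system are nearly constant.

Let $I$ be the set of half-open arcs $[s,t)$, $s\neq t$, of an oriented circle. Note that $I$ is closed under complements. Let $P$ and $Q$ be infinite sets, and put $Y_{0}=P\sqcup Q\sqcup I$. For a point $\xi$ of the circle, let $c_{\xi}:Y_{0}\to2$ take the value $1$ exactly on $P$ and on the arcs containing $\xi$. The functions $c_{\xi}$ have at most $2m$ restrictions to any set of $m\geq1$ points. They are permuted by the group
\[
G_{0}=\operatorname{Sym}(P)\times\operatorname{Sym}(Q)\times\operatorname{Homeo}^{+}(S^{1}).
\]

\begin{defn}
For $e<2$, an \emph{$e$-row} is a finite set $R\subseteq Y_{0}$ such that every $c_{\xi}$ takes the value $e$ at all but at most one point of $R$.
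\end{defn}

The group $G_{0}$ sends $e$-rows to $e$-rows. Finitely many disjoint arcs together with finitely many points of $Q$ form a $0$-row. The complements of these arcs together with finitely many points of $P$ form a $1$-row.

Let $G$ be the free product of $G_{0}$ with the free group on symbols $t_{e,f}$, one for each $e<2$ and each bijection $f$ between two $e$-rows. Form a graph whose vertices are the cosets $gG_{0}$, with an edge of \emph{sign} $e$ joining $gG_{0}$ to $gt_{e,f}G_{0}$ for all $g,e,f$. This is the Bass--Serre tree of $G$, viewed as an iterated HNN extension of $G_{0}$ over trivial subgroups \cite{Ser}. Let $Y$ be the quotient of $G\times Y_{0}$ by the equivalence relation generated by
\[
(gg_{0},y)\sim(g,g_{0}y)\quad(g_{0}\in G_{0}),\qquad(gt_{e,f},y)\sim(g,f(y))\quad(y\in\operatorname{dom}f).
\]
In other words, we place a copy $Y_{v}$ of $Y_{0}$ at each vertex $v$, and along each edge of sign $e$ we glue an $e$-row of one copy bijectively to an $e$-row of the other. Because the graph is a tree, each $Y_{v}$ embeds in $Y$, adjacent copies meet exactly in the glued row, and for each $y\in Y$ the vertices $v$ with $y\in Y_{v}$ form a subtree.

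The group $G$ acts on $Y$ by left multiplication. We identify $Y_{0}$ with its copy at the vertex $G_{0}$. Then $G_{0}$ acts on $Y_{0}$ as before, and $t_{e,f}y=f(y)$ for $y\in\operatorname{dom}f$.

For $g\in G$ and $\xi\in S^{1}$, define $c_{g,\xi}:Y\to2$ as follows. Let $v=gG_{0}$, which we call the \emph{root}. On $Y_{v}$ put $c_{g,\xi}(gy)=c_{\xi}(y)$. For $y\notin Y_{v}$, let $c_{g,\xi}(y)$ be the sign of the first edge on the path from $v$ to the subtree of $y$. Let $X$ be the set of all these functions. Let $M$ be the two-sorted structure $(X,Y)$ whose only relation $\varphi(x,y)$ says $x(y)=1$. Then $G$ acts on $M$ by automorphisms.

\begin{claim}
The formula $\varphi$ is NIP.
\end{claim}

\begin{proof}
Let $B\subseteq Y$ have size $m\geq1$. For each $y\in B$ choose a vertex $o(y)$ with $y\in Y_{o(y)}$. Call a vertex \emph{special} if it is some $o(y)$ or a branch point of the finite subtree spanned by these vertices. There are at most $2m$ special vertices. We count the restrictions to $B$ of functions $c\in X$, according to the root $v$.

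Suppose that $v$ is special. Then $c$ is determined on $B\setminus Y_{v}$ by $v$, and there are at most $2m$ possibilities on $B\cap Y_{v}$. This gives at most $4m^{2}$ restrictions in all.

Suppose that $v$ is not special. Partition $B$ according to the first edge on the path from $v$ to $o(y)$. There are at most two parts. The partition is either trivial or determined by which segment between consecutive special vertices contains $v$, so there are at most $2m$ such partitions. Consider the part belonging to an edge of sign $e$. Its points outside $Y_{v}$ have value $e$. Its points in $Y_{v}$ lie in the $e$-row glued along that edge. So $c$ has value $e$ on this part, with at most one exception. This gives at most $2m\cdot(2(m+1))^{2}$ restrictions.

The total is $O(m^{3})$, so $X$ has finite VC-dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introIP}]
Suppose that $\psi(y,z)$ witnesses UDTFS for $\varphi$ in $\operatorname{Th}(M)$, and let $k=|z|$. Let $A$ consist of $k+1$ points of $P$ and $k+1$ points of $Q$. The function $c_{1,\xi}$, for any $\xi$, realizes the type over $A$ which is $1$ on $A\cap P$ and $0$ on $A\cap Q$. Choose $b\in A^{z}$ such that $\psi(y,b)$ defines this type, and put $D=\psi(M,b)$.

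The pointwise stabilizer of $b$ in $G_{0}$ preserves $D$, and is transitive on each of $P\setminus b$, $Q\setminus b$ and $I$. The first two of these sets meet $A$. Hence $D$ contains $P\setminus b$, is disjoint from $Q\setminus b$, and either contains $I$ or is disjoint from it. Fix $n<\omega$.

Suppose that $D\cap I=\emptyset$. Let $R$ consist of the complements of $n$ disjoint arcs. Given $R'\subseteq R$, let $f$ be an injection on $R$ which sends $R'$ into $P\setminus b$ and fixes the other points. Both $R$ and $f(R)$ are $1$-rows. For $y\in R$ we have $t_{1,f}y\in D$ if and only if $y\in R'$. Thus $\psi(R,t_{1,f}^{-1}b)=R'$.

Suppose instead that $I\subseteq D$. Let $R$ consist of $n$ disjoint arcs. Given $R'\subseteq R$, let $f$ be an injection on $R$ which sends $R\setminus R'$ into $Q\setminus b$ and fixes $R'$ pointwise. Both $R$ and $f(R)$ are $0$-rows, and $\psi(R,t_{0,f}^{-1}b)=R'$.

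In either case the instances of $\psi$ shatter a set of size $n$. As $n$ was arbitrary, $\psi$ has the independence property.
\end{proof}

\begin{rem}
The proof uses only that the reconstruction $b\mapsto\psi(M,b)$ commutes with automorphisms. In particular, the proper compression schemes of \cite{Che} cannot in general be made invariant under the automorphisms of the class.
\end{rem}

\section{Open questions}\label{sec:open}

The statement one would most like to have is the definable form of the conjecture of Floyd and Warmuth.

\begin{question}
Does Theorem \ref{thm:main} hold with $O(d)$ parameters?
\end{question}

We have neither proved nor refuted this. The worst-case number of parameters is now known to lie between $d$ and $O(d^{2}\log d)$.

The square enters the proof of Claim \ref{claim:W} twice. There may be order $d$ rounds, and we bound their errors by adding them. This forces $\delta$ to be of order $1/d$, so that each round uses order $d\log d$ new points. The final net, at the same scale, uses order $d^{2}\log d$ points. A subquadratic bound along these lines would have to reuse points between rounds and also find a cheaper way to stop.

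\begin{thebibliography}{HWLW17}

\bibitem[BKS25]{BKS}
M.~Bays, I.~Kaplan and P.~Simon. Density of compressible types and some consequences. \emph{J. Eur. Math. Soc.}, 27:2751--2793, 2025.

\bibitem[BEHW89]{BEHW}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36:929--965, 1989.

\bibitem[CGJ+26]{Cai}
Y.~Cai, V.~Gupta, Y.~Jiang, C.~Liaw, A.~Mehta, S.~Moran, G.~Velegkas, D.~Wang and M.~K. Warmuth. Near-quadratic sample compression for all VC classes. arXiv:2611.25011, 2026.

\bibitem[Che26]{Che}
A.~Chernikov. Proper sample compression schemes for VC classes. arXiv:2611.40502, 2026.

\bibitem[CS15]{CS}
A.~Chernikov and P.~Simon. Externally definable sets and dependent pairs II. \emph{Trans. Amer. Math. Soc.}, 367:5217--5235, 2015.

\bibitem[EK19]{EK}
S.~Eshel and I.~Kaplan. On uniform definability of types over finite sets for NIP formulas. arXiv:1904.10336, 2019.

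\bibitem[FW95]{FW}
S.~Floyd and M.~K. Warmuth. Sample compression, learnability, and the Vapnik--Chervonenkis dimension. \emph{Machine Learning}, 21:269--304, 1995.

\bibitem[Gui12]{Gui}
V.~Guingona. On uniform definability of types over finite sets. \emph{J. Symbolic Logic}, 77:499--514, 2012.

\bibitem[HW87]{HW}
D.~Haussler and E.~Welzl. $\epsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem[HWLW17]{HWLW}
L.~Hu, R.~Wu, T.~Li and L.~Wang. Quadratic upper bound for recursive teaching dimension of finite VC classes. In \emph{COLT 2017}, pages 1147--1156.

\bibitem[HZ79]{HZ}
A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{J. Political Economy}, 87:293--314, 1979.

\bibitem[JL10]{JL}
H.~R. Johnson and M.~C. Laskowski. Compression schemes, stable definable families, and o-minimal structures. \emph{Discrete Comput. Geom.}, 43:914--926, 2010.

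\bibitem[Kak41]{Kak}
S.~Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Math. J.}, 8:457--459, 1941.

\bibitem[LW94]{LW}
N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm. \emph{Inform. and Comput.}, 108:212--261, 1994.

\bibitem[MY16]{MY}
S.~Moran and A.~Yehudayoff. Sample compression schemes for VC classes. \emph{J. ACM}, 63(3):Art.~21, 2016.

\bibitem[Ser80]{Ser}
J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem[Sim15]{Sim}
P.~Simon. \emph{A Guide to NIP Theories}. Lecture Notes in Logic. Cambridge University Press, 2015.

\bibitem[VC71]{VC}
V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem[vN28]{vN}
J.~von Neumann. Zur Theorie der Gesellschaftsspiele. \emph{Math. Ann.}, 100:295--320, 1928.

\bibitem[Wit75]{Wit}
H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28:100--113, 1975.

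\end{thebibliography}

\end{document}
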